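# Translation numbers determine minimal semigroup actions on the circle: a proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golenishcheva-Kutuzova, Gorodetski, Kleptsyn and Volk proved that a forward and backward minimal finite family of circle homeomorphisms is determined up to conjugacy by the translation numbers of its positive words. We give a self-contained one-page proof. In suitable coordinates the mean of the generators is a translation, and a maximum principle then produces the conjugacy. The method also gives two strengthenings of the theorem.

## 1. Introduction

Let $\mathcal H$ be the group of increasing homeomorphisms $\varphi$ of $\mathbb R$ with $\varphi(x+1)=\varphi(x)+1$. These are the lifts of the orientation-preserving homeomorphisms of $S^1=\mathbb R/\mathbb Z$. Poincaré's translation number
$$\tau(\varphi)=\lim_{n\to\infty}\frac{\varphi^n(x)-x}{n}$$
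is independent of $x$ and invariant under conjugation in $\mathcal H$.

For a tuple $f=(f_1,\dots,f_k)\in\mathcal H^k$ and a word $w=i_1\dots i_n$ in the letters $1,\dots,k$, write $f_w=f_{i_n}\circ\dots\circ f_{i_1}$ and $|w|=n$. The empty word gives the identity. No inverses occur in words.

A set $A\subset\mathbb R$ is *periodic* if $A+1=A$. The tuple $f$ is *forward minimal* if $\mathbb R$ is the only nonempty closed periodic set $A$ with $f_i(A)\subset A$ for all $i$. Equivalently, the semigroup generated by the $f_i$ acts minimally on $S^1$. The tuple is *backward minimal* if $(f_1^{-1},\dots,f_k^{-1})$ is forward minimal.

**Theorem 1** ([GGKV, Theorem 1]). *Let $f,g\in\mathcal H^k$ each be forward and backward minimal, and suppose that $\tau(f_w)=\tau(g_w)$ for every word $w$. Then there is $h\in\mathcal H$ with $g_i=h f_i h^{-1}$ for all $i$. In particular, the two families of circle homeomorphisms are simultaneously conjugate.*

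### Previous work

For groups, where inverses are allowed in words, the corresponding theorem is due to Ghys [G]; see also Matsumoto [Mat]. In that setting $h=\sup_w g_w^{-1}f_w$ intertwines the two actions. For a semigroup the same formula gives only the inequality $hf_i\le g_ih$.

The only proof of Theorem 1 that I know of is the original one. The later accounts [Man, Remark 5.12] and [KKO, §3] refer to it. It has three stages.

1. Antonov's synchronization theorem [A] divides the actions into three types: conjugate to rotations, synchronizing, and finite covers of synchronizing actions.
2. Limit laws for the rotation numbers of random words show that translation numbers detect the type.
3. Each type is treated separately. In the synchronizing case, one constructs sequences of words with north–south dynamics for both actions. One then recovers the stationary measure of arcs from limits of expected defects of $\tau$.

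### What is new

Section 2 proves Theorem 1 without any of these stages and with no case distinction. It uses no synchronization, martingale convergence or ergodic theorem. Beyond the basic properties of $\tau$ recalled above, its only outside ingredient is the weak compactness of the set of probability measures on $S^1$.

Section 3, which is not needed for Theorem 1, gives two strengthenings that I have not found in the literature. Theorem 3 removes all minimality assumptions on $g$. Theorem 4 shows that, for non-conjugate tuples, the translation numbers of words of length $n$ differ by at least a constant times $\sqrt n$ in root mean square.

### Sources of the ideas

Lemma 2 below is a standard construction, and we prove it in full. Measuring arcs with a stationary measure of the inverse maps is Antonov's idea. He used it to find homeomorphisms commuting with a single action (see [GGKV, §3]). The same measure defines the conjugacy in the synchronizing case of [GGKV], and it is used in [KKO] to compare perturbations of an action. The viewpoint of coordinates with constant drift comes from [DKNP].

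The new step is to put both actions in such coordinates and to maximize the signed distance between corresponding orbits.

## 2. Proof of Theorem 1

We use the classical estimate
$$|\varphi(x)-x-\tau(\varphi)|\le 1\qquad(\varphi\in\mathcal H,\ x\in\mathbb R).\tag{1}$$
To see it, note that for $x\le y\le x+1$ both $y-x$ and $\varphi(y)-\varphi(x)$ lie in $[0,1]$. So any two values of the periodic function $\varphi-\mathrm{id}$ differ by at most $1$, and $\tau(\varphi)$ is a limit of averages of such values.

**Lemma 2.** *If $f\in\mathcal H^k$ is backward minimal, there are $F\in\mathcal H$ and $a\in\mathbb R$ such that*
$$\frac1k\sum_{i=1}^k F(f_i(x))=F(x)+a\qquad\text{for all }x\in\mathbb R.$$

*Proof.* Let the $f_i$ act on $S^1$. Define a weakly continuous operator $Q$ on probability measures by $Q\mu(B)=\frac1k\sum_i\mu(f_i(B))$. The averages $\mu_n=\frac1n\sum_{j=0}^{n-1}Q^j\delta_0$ satisfy $Q\mu_n-\mu_n\to0$. So any weak limit point $\mu$ satisfies
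$$\mu(B)=\frac1k\sum_i\mu(f_i(B))\qquad\text{for all Borel sets }B.\tag{2}$$

By (2), each $f_i$ maps open null sets to open null sets. Hence the support of $\mu$ is mapped into itself by every $f_i^{-1}$, and so is all of $S^1$.

If $\mu$ had atoms, those of maximal mass would form a nonempty finite set. By (2), each $f_i$ would map this set into itself, hence onto itself. This contradicts backward minimality.

Lift $\mu$ to a periodic measure on $\mathbb R$, which still satisfies (2), and put $F(x)=\int_0^x d\mu$. Since $\mu$ has full support and no atoms, $F\in\mathcal H$. For $B=(x,y]$, equation (2) says that $\frac1k\sum_iF\circ f_i-F$ takes the same value at $x$ and at $y$. ∎

*Proof of Theorem 1.* Conjugating either tuple in $\mathcal H$ affects neither the hypotheses nor the conclusion. By Lemma 2 we may therefore assume that
$$\frac1k\sum_i f_i(x)=x+a,\qquad \frac1k\sum_i g_i(y)=y+b\qquad(x,y\in\mathbb R).\tag{3}$$
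Exchanging $f$ and $g$ if necessary, assume $a\le b$. Let
$$K=\overline{\{(f_w(m),\,g_w(m)) : w\text{ a word},\ m\in\mathbb Z\}}\subset\mathbb R^2 .$$
This set is invariant under translation by $\pm(1,1)$, and each map $(x,y)\mapsto(f_i(x),g_i(y))$ sends it into itself. Since $\tau(f_w)=\tau(g_w)$, estimate (1) gives $|y-x|\le2$ on $K$. So $K$ is compact modulo $\mathbb Z(1,1)$, and $y-x$ attains a maximum $t$ on $K$. The set
$$A=\{x\in\mathbb R:(x,x+t)\in K\}$$
is nonempty, closed and periodic.

Let $x\in A$. The $k$ points $(f_i(x),g_i(x+t))$ lie in $K$, so each of the numbers $g_i(x+t)-f_i(x)$ is at most $t$. By (3), their mean is $t+b-a\ge t$. Hence they all equal $t$:
$$g_i(x+t)=f_i(x)+t\qquad(x\in A,\ 1\le i\le k).\tag{4}$$
In particular $f_i(A)\subset A$ for all $i$, so $A=\mathbb R$ by forward minimality. Now (4) says that $h(x)=x+t$ conjugates $f$ to $g$. ∎

## 3. Two strengthenings

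### No minimality assumption on the second action

**Theorem 3.** *Let $f\in\mathcal H^k$ be forward and backward minimal. Let $g\in\mathcal H^k$ be any tuple with $\tau(g_w)=\tau(f_w)$ for every word $w$. Then there is a continuous nondecreasing $h:\mathbb R\to\mathbb R$ with $h(y+1)=h(y)+1$ and*
$$h\circ g_i=f_i\circ h\qquad\text{for all }i.$$
*If the group generated by the $g_i$ acts minimally on $S^1$, then $h\in\mathcal H$.*

*Proof.* By Lemma 2, assume $\frac1k\sum_if_i(x)=x+a$. The construction of a measure satisfying (2) did not use minimality. Take such a measure $\nu$ for $g$ and lift it to $\mathbb R$. Define $G$ by $G(0)=0$ and $G(y')-G(y)=\nu((y,y'])$ for $y<y'$.

The function $G$ is nondecreasing and right-continuous, hence upper semicontinuous. It satisfies $G(y+1)=G(y)+1$ and $|G(y)-y|\le 1$. As in Lemma 2, $\frac1k\sum_iG\circ g_i=G+b$ for a constant $b$. By induction,
$$k^{-n}\sum_{|w|=n}\bigl(G(g_w(0))-f_w(0)\bigr)=n(b-a).$$
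By (1), each term in parentheses has absolute value at most $3$. Hence $a=b$.

Define $K$ as in Section 2. The function $G(y)-x$ is upper semicontinuous and invariant under translation by $(1,1)$. It therefore attains a maximum $t$ on $K$, and the set $Z\subset K$ where it does so is closed. For $(x,y)\in Z$, the numbers $G(g_i(y))-f_i(x)$ are at most $t$ and have mean $t$. Hence $(f_i(x),g_i(y))\in Z$ for all $i$.

The projection of $Z$ to the first coordinate is nonempty, periodic, and mapped into itself by each $f_i$. It is closed because $Z$ lies in the strip $|y-x|\le2$. By forward minimality it equals $\mathbb R$.

Put $h=G-t$. We have shown that for every $x\in\mathbb R$ there is $y_x$ with
$$h(y_x)=x\qquad\text{and}\qquad h(g_i(y_x))=f_i(x)\quad\text{for all }i.$$
The monotone map $h$ is thus onto, and therefore continuous. Given any $y$, take $x'<h(y)<x''$. Then $y_{x'}<y<y_{x''}$, so
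$$f_i(x')\le h(g_i(y))\le f_i(x'').$$
Letting $x',x''\to h(y)$ gives $h(g_i(y))=f_i(h(y))$.

Finally, let $U$ be the set of points near which $h$ is constant. It is open, periodic and different from $\mathbb R$, and $h\circ g_i=f_i\circ h$ gives $g_i(U)=U$. If the group generated by the $g_i$ acts minimally, then $U$ is empty and $h\in\mathcal H$. ∎

### A quantitative form

**Theorem 4.** *Let $f,g\in\mathcal H^k$ each be forward and backward minimal. If they are not conjugate in $\mathcal H$, there is $c>0$ such that for all large $n$,*
$$k^{-n}\sum_{|w|=n}\bigl(\tau(g_w)-\tau(f_w)\bigr)^2\ge cn .$$

*Proof.* By Lemma 2, assume (3). Put
$$S_n=k^{-n}\sum_{|w|=n}\bigl(g_w(0)-f_w(0)\bigr)^2.$$
By (1), the mean square in the statement is at least $S_n/2-4$. So it suffices to prove a linear lower bound for $S_n$.

The mean of $g_w(0)-f_w(0)$ over $|w|=n$ is $n(b-a)$, so $S_n\ge n^2(b-a)^2$. We may therefore assume $a=b$. The function
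$$v(x,y)=\frac1k\sum_i\bigl((g_i(y)-y)-(f_i(x)-x)\bigr)^2$$
is continuous and nonnegative on the torus $\mathbb R^2/\mathbb Z^2$. By (3),
$$\frac1k\sum_i\bigl(g_i(y)-f_i(x)\bigr)^2=(y-x)^2+v(x,y),$$
and induction gives
$$S_n=\sum_{|w|<n}k^{-|w|}\,v\bigl(f_w(0),g_w(0)\bigr).\tag{5}$$

Suppose that some $(x,y)$ satisfies $v(f_w(x),g_w(y))=0$ for all $w$, and put $t=y-x$. By induction on $|w|$, we get $g_w(y)=f_w(x)+t$ for all $w$. Thus $g_i(u+t)=f_i(u)+t$ for all $u$ of the form $f_w(x)+m$ with $m\in\mathbb Z$. These points are dense, so $f$ and $g$ are conjugate, contrary to assumption.

Hence every $(x,y)$ admits a word $w$ with $v(f_w(x),g_w(y))>0$. By compactness of the torus, there are $N\ge1$ and $\delta>0$ such that
$$\sum_{|w|<N}k^{-|w|}\,v\bigl(f_w(x),g_w(y)\bigr)\ge\delta\qquad\text{for all }(x,y).$$
Apply this at the points $(f_p(0),g_p(0))$ and average over all words $p$ of length $n$. By (5), the result is $S_{n+N}-S_n\ge\delta$. Therefore $S_n\ge\delta\lfloor n/N\rfloor$. ∎

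The order $n$ is optimal. For distinct irrational numbers $\alpha,\beta$, take $f=(x+\alpha,\,x+\beta)$ and $g=(x+\beta,\,x+\alpha)$. The mean square in Theorem 4 is then exactly $n(\alpha-\beta)^2$.
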